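# Competition among Tullock Contests with Any Number of Participants

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a two-stage game in which contest designers compete for the effort of budget-constrained contestants. Deng, Gan, Li, Li and Qi (2024) analyzed this game for lottery contests with two participants, and left larger contests and Tullock success functions open. We allow any number of participants and any Tullock exponent $r\in(0,1]$.

When prizes are divisible, only one equilibrium outcome is possible. Every designer holds the same contest, invites everyone, and induces the winning probabilities that maximize $\sum_i T_i\log(p_i(1-p_i))$, where $T_i$ is the effort budget of contestant $i$. This profile is a subgame perfect equilibrium, for divisible and indivisible prizes, whenever no contestant owns more than half of the effort and no designer owns more than half of the prize money. If a contestant owns a share $t\ge 1/2$, it suffices that the largest prize share $\beta$ satisfies $(1-\beta)^{-r}\le 1+2\sqrt{t(1-t)}$. For lottery contests with divisible prizes, this bound is best possible for every such $t$.

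## 1 Introduction

Crowdsourcing platforms, tournaments and research prizes often draw on the same contestants. Effort spent in one contest is then unavailable to the others, so each designer must choose her rules with her rivals in mind. The basic question is which contests survive this competition.

Deng et al. (2024) posed this question for designers who choose prizes, participants and biases. They require each contest to be a lottery between exactly two contestants, and their equilibria give both a winning probability of $1/2$. They ask what happens with more participants and with Tullock success functions.

Larger contests change the problem in two ways. Equal winning probabilities no longer maximize effort. A designer can also damage her rivals cheaply: if she excludes a weak contestant, that contestant's effort moves to the rival contests, unbalances them, and drives strong contestants away. We identify the only contest that can survive, and give conditions under which it withstands every deviation.

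### 1.1 Our Contributions

Let $t$ be the largest contestant's share of total effort, and $\beta$ the largest designer's share of total prize money.

- **Uniqueness.** With divisible prizes, every equilibrium has all prize money spent on copies of one explicit contest (Theorem 2). Its winning probabilities do not depend on the designers' number or budgets, or on $r$. It excludes nobody, so pairwise contests do not survive once larger ones are allowed.
- **Existence.** This profile is an equilibrium under an explicit condition on $t$ and $\beta$, which holds whenever $t,\beta\le1/2$ (Theorem 3). The result also covers indivisible prizes. In the pairwise model, indivisible prizes can rule out equilibrium even with identical agents.
- **Sharpness.** For $r=1$ and every $t\ge1/2$, the condition cannot be relaxed. Beyond it, there are three-contestant instances with divisible prizes and no equilibrium (Theorem 4).
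- **Approximation.** With $m$ equal designers and arbitrary contestants, no deviation from the profile gains more than a factor $1+1/(m-1)^2$ (Theorem 5).

All results concern pure strategies. The proofs are in the appendix.

### 1.2 Related Works

The closest work is Deng et al. (2024). For pairwise lotteries with divisible prizes, they construct an equilibrium when $t\le 1/2$. For indivisible prizes, they give a counterexample and prove existence for a weaker solution concept. We use their model and their equilibrium multipliers. Wang, Wu and Xing (2023) treat competing designers who face the same two contestants.

**Lottery Contests.** Franke et al. (2013) and Fu and Wu (2020) find optimal biases for a single contest. We borrow from Fu and Wu the use of winning probabilities as design variables. The contest that we identify is optimal in their sense when effort costs equal the equilibrium multipliers. The new difficulty is that a competing designer can move these multipliers.

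**Colonel Blotto Games.** The contestants play a multiplayer version of the lottery Blotto game (Friedman 1958; Duffy and Matros 2015). Xu, Zenou and Zhou (2019) analyze conflict networks through monotonicity. Section 3 uses this known technique and is included for completeness.

**Competition among Contests.** Azmat and Möller (2009) and Deng et al. (2023) study designers whose contestants each enter one contest. The latter show that monopoly-optimal contests persist under competition for symmetric contestants. In our model, contestants are heterogeneous and divide their effort.

## 2 Model and Preliminaries

There are $n\ge3$ contestants with effort budgets $T_1\ge\dots\ge T_n>0$, and $m\ge2$ designers with prize budgets $B_j>0$. We normalize $\sum_iT_i=\sum_jB_j=1$, so $t=T_1$ and $\beta=\max_jB_j$. Fix $r\in(0,1]$. Lottery contests are the case $r=1$.

A contest $C$ has a set $S_C$ of at least two participants, a prize $R_C>0$, and biases $\alpha_{C,i}>0$. Given efforts $x_C=(x_{i,C})_{i\in S_C}\ne0$, participant $i$ wins with probability
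$$p_{i,C}=\frac{\alpha_{C,i}x_{i,C}^r}{\sum_{k\in S_C}\alpha_{C,k}x_{k,C}^r}.$$
If $x_C=0$, the winner is uniform on $S_C$. Non-participants have $p_{i,C}=0$. A *copy* of $C$ has the same participants, proportional biases and any prize.

In the **divisible prize model** (DPM), designer $j$ holds a finite nonempty collection of contests with total prize at most $B_j$. In the **indivisible prize model** (IPM), she holds one contest.

The designers move first and simultaneously. Each contestant then allocates at most $T_i$ effort to maximize her expected prize. A designer's utility is the total effort in her contests.

**Definition 1.** A *contestant equilibrium* is a pure Nash equilibrium of the second stage. A profile of designers is a *designer equilibrium* if it has a contestant equilibrium under which no designer can gain by deviating, whichever contestant equilibrium follows the deviation.

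This is the definition of Deng et al. (2024). Ordinary subgame perfection is weaker, since it requires only one unprofitable continuation. Our results hold for both notions, because the profitable deviations that we construct have unique continuations.

## 3 Contestant Equilibrium

For $x_C\neq0$, the marginal utility of participant $i$ is
$$\mu_{i,C}(x_C)=R_C\,\frac{r\alpha_{C,i}x_{i,C}^{r-1}(1-p_{i,C})}{\sum_k\alpha_{C,k}x_{k,C}^r}\in[0,\infty],$$
where $0^0=1$. It is unchanged when the prize and all efforts are multiplied by the same factor. We may therefore split a contest into copies and divide its efforts in proportion to their prizes.

**Lemma 1.** A feasible profile $x$ is a contestant equilibrium if and only if there is $\lambda\in\mathbb R^n_{\ge0}$ such that:

1. for every $C$ and $i\in S_C$, we have $x_C\ne0$ and $\mu_{i,C}(x_C)\le\lambda_i$, with equality if $x_{i,C}>0$;
2. every contestant with $\lambda_i>0$ spends her whole budget.

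We call $\lambda$ an *equilibrium multiplier vector* (EMV). Condition 1 implies
$$\lambda_ix_{i,C}=rR_C\,p_{i,C}(1-p_{i,C}).\tag{1}$$

**Theorem 1.** Every collection of contests has a contestant equilibrium. The winning probabilities and the EMV are unique. If all multipliers are positive, the efforts are unique too.

The next lemma lets a designer add a contest with prescribed winning probabilities.

**Lemma 2.** For every collection of contests and every $w\in\mathbb R_{\ge0}^n$, there are $x,\xi,\lambda\ge0$ satisfying condition 1 of Lemma 1 and
$$\sum_Cx_{i,C}+\xi_i=T_i,\qquad\lambda_i\xi_i=w_i\qquad\text{for all }i.$$
If the prizes converge to positive limits and $w\to0$, then $\lambda$ converges to the EMV of the limiting collection.

## 4 Uniqueness of Designer Equilibrium

### 4.1 The Competitive Contest

The function $q(1-q)/(1-2q)$ increases from $0$ to $\infty$ on $(0,1/2)$. Since $n\ge3$, there is exactly one probability vector $q\in(0,1/2)^n$, with one number $\tau>0$, such that
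$$\frac{q_i(1-q_i)}{1-2q_i}=\tau T_i\qquad\text{for all }i.\tag{2}$$
Explicitly, $q_i=\frac12+\tau T_i-\sqrt{\frac14+\tau^2T_i^2}$, and $\tau$ can be found by bisection. Equation (2) is the optimality condition for maximizing $\sum_iT_i\log(p_i(1-p_i))$ over probability vectors, a program of the type introduced by Eisenberg and Gale (1959).

**Definition 2.** The *competitive contest* $C^*$ invites all contestants and has biases $\alpha_i=q_i/T_i^r$. In a *competitive profile*, every designer spends her whole budget on copies of $C^*$.

In a competitive profile, the efforts $x_{i,C}=R_CT_i$ satisfy Lemma 1 with positive multipliers. Hence contestant $i$ receives $q_i$ and designer $j$ receives $B_j$. Stronger contestants win more often, but $q_i/T_i$ is smaller for them. The playing field is thus only partly leveled.

### 4.2 Imitation

A designer can secure her proportional share by copying her rivals. If their contests are suboptimal at the resulting multipliers, she does better by moving a little prize money into a better contest.

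**Lemma 3.** In the DPM, fix the strategies of all designers except $j$. Designer $j$ has a strategy with a unique continuation that gives her at least $B_j$. She can obtain strictly more in this way unless her rivals spend their whole budgets on copies of $C^*$.

**Theorem 2.** In the DPM, every designer equilibrium is a competitive profile.

## 5 Existence of Designer Equilibrium

Define
$$g(t)=\begin{cases}1/t-2,&t<1/3,\\ 1,&1/3\le t\le1/2,\\ 2\sqrt{t(1-t)},&t>1/2.\end{cases}$$

**Theorem 3.** If $(1-\beta)^{-r}\le1+g(t)$, then every competitive profile is a designer equilibrium. In particular, both the DPM and the IPM have a designer equilibrium whenever $t\le1/2$ and $\beta\le1/2$.

### 5.1 Reduction to an Inequality

We describe a deviation by its effect on the rivals' contest. Write $u_i=1-2q_i$ and
$$K=\{b\ge0:\ b_i\le p_i(1-p_i)\text{ for all }i,\text{ for some probability vector }p\}.$$
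The set $K$ is compact and convex. Given $\kappa,s>0$ and a probability vector $a$, put
$$d_i=\frac{sq_i-a_i}{\kappa},\qquad b_i=(sq_i+d_i)(1-a_i),$$
$$F=\sum_id_i=\frac{s-1}\kappa,\qquad N=\sum_i\frac{(1-q_i)d_i}{u_i},\qquad\Gamma=\kappa^2\tau-\kappa.$$
We call $(s,a)$ *$\kappa$-admissible* if $d_i\ge-sq_i$ for all $i$ and $b\in K$. The vector $a$ will be the winning probabilities in the rivals' contest, and $1/s$ its normalized total biased effort.

**Lemma 4.** Suppose a designer with budget $B$ deviates from a competitive profile, and let $\kappa\ge(1-B)^{-r}-1$. For every ensuing contestant equilibrium, there is a $\kappa$-admissible pair such that her utility is at most
$$B+\frac{(1-B)\kappa}{rs\tau}\,N.$$

It remains to show that $N\le0$. The following identity writes $N$ as a gain from unbalancing the rivals, minus the cost of doing so.

**Lemma 5.** Let $(s,a)$ be $\kappa$-admissible, let $p$ witness $b\in K$, and put $D=\sum_i(q_i(1-q_i)-b_i)/u_i$. Then $D\ge\sum_i(p_i-q_i)^2/u_i$ and
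$$\big(2-(1-\kappa)s\big)N=\Gamma F^2-D-\kappa\sum_i\frac{d_i^2}{u_i}.\tag{3}$$
If $\kappa\le1$, then $-s\le F\le1$. If all $q_i\le1/3$, then $s<2$.

### 5.2 The Cost of Unbalancing

The next two lemmas show that the cost covers the gain. Both assume $t\ge1/3$ and $\kappa=g(t)$. We write $y^+=\max\{y,0\}$.

**Lemma 6.** Let $I$ contain every $i$ with $q_i\ge1/4$. If $y_i\in[q_i,1/2]$ for $i\in I$ and $\sum_{i\in I}y_i\le1$, then
$$\Gamma\sum_{i\in I}u_i(y_i+q_i)^2\le1.$$

**Lemma 7.** For $c\in K$, put $\Delta_i=q_i(1-q_i)-c_i$ and $Y=\sum_i\max\{\Delta_i,\ \Delta_i/(1-q_i)\}$. Then
$$\Gamma\,(Y^+)^2\le\sum_i\Delta_i/u_i.$$

### 5.3 Beyond the Threshold

The critical instances have two strong contestants and a weak one. The critical deviation excludes the weak contestant and holds a balanced pairwise contest.

**Theorem 4.** Let $r=1$ and $t_0\in[1/2,1)$. Take any designer budgets with $(1-\beta)^{-1}>1+g(t_0)$. There are instances with three contestants, with $t\le t_0$ and $t$ arbitrarily close to $t_0$, in which the DPM has no designer equilibrium.

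When designers are small, such deviations gain little.

**Theorem 5.** Suppose $\kappa_0=(1-\beta)^{-r}-1\le1$. For all effort budgets, a designer who deviates from a competitive profile multiplies her utility by at most $1+\kappa_0^2$.

## 6 Conclusion and Future Work

When designers may invite any number of contestants and divide their prizes, competition allows only one contest in equilibrium. The equilibrium exists unless one side of the market is too concentrated.

Several questions remain. We have shown that the threshold is sharp only for $r=1$ and $t\ge1/2$. Our uniqueness proof needs divisible prizes. We have not treated mixed strategies of designers, or exponents $r>1$, for which the contestants' utilities are not concave.

## References

- Azmat, G., and Möller, M. 2009. Competition among contests. *RAND Journal of Economics* 40(4): 743–768.
- Deng, X., Gafni, Y., Lavi, R., Lin, T., and Ling, H. 2023. From monopoly to competition: Optimal contests prevail. *AAAI*. arXiv:2107.13363.
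- Deng, X., Gan, H., Li, N., Li, W., and Qi, Q. 2024. Competition among pairwise lottery contests. *AAAI*. arXiv:2312.11953.
- Duffy, J., and Matros, A. 2015. Stochastic asymmetric Blotto games: Some new results. *Economics Letters* 134: 4–8.
- Eisenberg, E., and Gale, D. 1959. Consensus of subjective probabilities: The pari-mutuel method. *Annals of Mathematical Statistics* 30(1): 165–168.
- Franke, J., Kanzow, C., Leininger, W., and Schwartz, A. 2013. Effort maximization in asymmetric contest games with heterogeneous contestants. *Economic Theory* 52: 589–630.
- Friedman, L. 1958. Game-theory models in the allocation of advertising expenditures. *Operations Research* 6(5): 699–709.
- Fu, Q., and Wu, Z. 2020. On the optimal design of biased contests. *Theoretical Economics* 15(4): 1435–1470.
- Rosen, J. B. 1965. Existence and uniqueness of equilibrium points for concave n-person games. *Econometrica* 33(3): 520–534.
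- Wang, Z., Wu, Z., and Xing, Z. 2023. Multi-battle contests with competing battlefields. Working paper.
- Xu, J., Zenou, Y., and Zhou, J. 2019. Networks in conflict: A variational inequality approach. CEPR Discussion Paper 13647.

# Appendix

## A Missing Proofs in Section 3

### A.1 Proof of Lemma 1

Suppose $x_C=0$. A participant can move an arbitrarily small fraction of her budget to $C$. She gains at least $R_C/2$ and loses arbitrarily little elsewhere. So $x_C\ne0$ in every equilibrium.

A contestant's utility is a sum of concave functions of her own efforts. The remaining conditions are the first-order conditions for maximizing this sum under her budget, so they are necessary and sufficient. ∎

### A.2 Proofs of Theorem 1 and Lemma 2

*Uniqueness.* Take two nonzero effort vectors $x,x'$ in one contest, both with finite marginal utilities. Let $p,p'$ be their winning probabilities, and put $S=\sum_i\alpha_ix_i^r$ and $S'=\sum_i\alpha_i(x'_i)^r$. Concavity of $x^r$ gives
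$$\sum_i\mu_i(x)(x_i'-x_i)\ge R_C\sum_i\frac{(1-p_i)(S'p_i'-Sp_i)}{S}=R_C\Big[\frac{S'}S\big(1-\langle p,p'\rangle\big)-1+\|p\|^2\Big].$$
Add the symmetric inequality and use $S'/S+S/S'\ge2$ to obtain
$$\sum_i\big(\mu_i(x)-\mu_i(x')\big)(x_i'-x_i)\ge R_C\|p-p'\|^2.\tag{4}$$

For two equilibria, Lemma 1 shows that the left sides of (4), summed over contests, are at most zero. So the winning probabilities agree. By (1), they determine $\lambda_iT_i=r\sum_CR_Cp_{i,C}(1-p_{i,C})$. They then determine $x_{i,C}$ whenever $\lambda_i>0$.

*Compactness.* Some participant of $C$ has $p_{i,C}\le1/2$. Her marginal utility is at least $\gamma R_C/\|x_C\|_\infty$, where $\gamma>0$ depends only on $r$ and the biases. Bounded marginal utilities therefore keep $x_C$ away from zero. Away from zero, $\mu_{i,C}$ is continuous with values in $[0,\infty]$.

*Existence.* For $\delta>0$, let contestant $i$ choose $(x_i,\xi_i)\ge0$ with sum $T_i$ to maximize
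$$\sum_CR_C\,p_{i,C}(x_C+\delta\mathbf 1)+w_i\log(\xi_i+\delta).$$
A game with compact convex strategy sets and continuous payoffs, each concave in the player's own strategy, has a pure equilibrium (Rosen 1965). Take one, and let $\lambda_i$ be the largest marginal utility among the options of $i$. Every option she uses attains it, so $\lambda_iT_i\le\sum_CR_C+w_i$.

Let $\delta\to0$ along a convergent subsequence. By the compactness step, the limit satisfies condition 1. If the limit has $\xi_i>0$, then $\lambda_i=w_i/\xi_i$. If it has $\xi_i=0$, the bound on $\lambda_i$ forces $w_i=0$. This solves the system in Lemma 2. The case $w=0$ gives a contestant equilibrium.

*Convergence.* Solutions of the system satisfy the same bound on $\lambda$. As the prizes converge and $w\to0$, every limit point solves the limiting system with $w=0$. Its multiplier vector is therefore the unique EMV. ∎

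## B Missing Proofs in Section 4

### B.1 Proof of Lemma 3

Scaling all prizes by one factor does not change the contestant equilibria. Scale them so that $B_j$ and the rivals' actual spending sum to one. The budget of $j$ becomes $B\ge B_j$, with equality only if the rivals spend everything.

Write the rivals' prizes as $(1-B)\pi_C$, where $\sum_C\pi_C=1$. Let $\lambda$ be the EMV of their contests alone, with prizes $\pi_C$. If $\lambda>0$, designer $j$ can hold copies with prizes $B\pi_C$. The continuation is unique, all effort is spent, and she receives $B$.

**Case 1.** Suppose $\lambda>0$ and $V(p):=r\sum_ip_i(1-p_i)/\lambda_i\le1$ for every probability vector $p$.

By (1), $\sum_C\pi_CV(p_C)=\sum_iT_i=1$. So every $p_C$ equals the unique maximizer $p$ of the strictly concave function $V$. Then $\lambda_iT_i=rp_i(1-p_i)$, so $p$ is interior. The optimality condition says that
$$\frac{r(1-2p_i)}{\lambda_i}=\frac{T_i(1-2p_i)}{p_i(1-p_i)}$$
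does not depend on $i$. This common value is positive because $\sum_i(1-2p_i)=n-2>0$. Hence $p=q$.

Equation (1) now gives $x_{i,C}=\pi_CT_i$, so the biases of $C$ are proportional to $q_i/T_i^r$. Every rival contest is thus a copy of $C^*$. Copying gives $B$, which exceeds $B_j$ unless the rivals spend everything.

**Case 2.** Otherwise, some probability vector $p$ with positive entries has $V(p)>1$, where we read $1/0$ as $\infty$.

Apply Lemma 2 with prizes $(1-\varepsilon)\pi_C$ and $w_i=\varepsilon rp_i(1-p_i)$. The resulting multipliers $\lambda^\varepsilon$ are positive and converge to $\lambda$. Hence $\sum_i\xi_i>\varepsilon$ for small $\varepsilon$.

Let $j$ hold copies of the rival contests with prizes $(B-\varepsilon)\pi_C$. Let her also hold a contest among all contestants with prize $\varepsilon$ and biases $p_i/\xi_i^r$. At efforts $\xi$, this contest has winning probabilities $p$ and marginal utilities $\lambda^\varepsilon$. We obtain a contestant equilibrium, unique by Theorem 1, in which all effort is spent. The rivals receive
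$$\frac{1-B}{1-\varepsilon}\Big(1-\sum_i\xi_i\Big)<1-B,$$
so $j$ receives more than $B$. ∎

### B.2 Proof of Theorem 2

By Lemma 3, each designer receives at least $B_j$ in equilibrium. The total effort is at most one, so each receives exactly $B_j$. By Lemma 3 again, the rivals of every designer spend their budgets on copies of $C^*$. Since $m\ge2$, this covers all designers. ∎

## C Missing Proofs in Section 5

Put $W_i=\tau T_i=q_i(1-q_i)/u_i=q_i+q_i^2/u_i$. We repeatedly use
$$\tau-1=\sum_i\frac{q_i^2}{u_i}\le\frac{q_1}{u_1}.\tag{5}$$

### C.1 Proof of Lemma 4

Let $\lambda$ be the EMV after the deviation. Divide the efforts in each rival contest by its prize. The resulting vectors all satisfy condition 1 of Lemma 1 for $C^*$ with unit prize and the same $\lambda$. By (4), they have the same winning probabilities $a$. By (1), they agree in every coordinate with $\lambda_i>0$.

If some $\lambda_i=0$, then only $i$ exerts effort in these contests. In either case, one of the vectors is coordinatewise smallest. Write it as $(z_iT_i)_i$, and put $s=1/\sum_iq_iz_i^r$. Then $a_i=sq_iz_i^r$.

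Contestant $i$ gives the deviator at most $T_i(1-(1-B)z_i)$, with equality if $\lambda_i>0$. In particular $z_i\le1/(1-B)$. So $a_i\le(1+\kappa)sq_i$, that is, $d_i\ge-sq_i$.

Let $p$ be the prize-weighted average of the winning probabilities in the deviator's contests. By (1) and concavity,
$$\lambda_iT_i\big(1-(1-B)z_i\big)\le rB\,p_i(1-p_i).$$
Condition 1 in the rival contest gives $\lambda_iT_i\ge rsq_iz_i^{r-1}(1-a_i)$. Combining the two,
$$sq_i(1-a_i)\,z_i^{r-1}(1-z_i)\le B\big(p_i(1-p_i)-a_i(1-a_i)\big).$$
Concavity gives $1-z_i^r\le rz_i^{r-1}(1-z_i)$. Therefore, with $\theta=rB(1+\kappa)/\kappa$,
$$b_i=a_i(1-a_i)+\frac{1+\kappa}{\kappa}(sq_i-a_i)(1-a_i)\le(1-\theta)a_i(1-a_i)+\theta p_i(1-p_i).$$
We have $\theta\le1$, since $\kappa/(1+\kappa)\ge1-(1-B)^r\ge rB$. Also $b\ge0$. Hence $b\in K$.

Finally, $1-z_i\le(1-z_i^r)/r=\kappa d_i/(rsq_i)$. The deviator's utility is therefore at most
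$$B+(1-B)\sum_iT_i(1-z_i)\le B+\frac{(1-B)\kappa}{rs\tau}N.\qquad∎$$

### C.2 Proof of Lemma 5

Put $\eta=p-q$. Then $p_i(1-p_i)-q_i(1-q_i)=u_i\eta_i-\eta_i^2$ and $\sum_i\eta_i=0$. This gives the bound on $D$.

Put $e=s-1=\kappa F$ and $k_i=1-(1-\kappa)sq_i$. Since $a_i=sq_i-\kappa d_i$,
$$\begin{aligned}b_i&=sq_i(1-sq_i)+k_id_i+\kappa d_i^2\\&=q_i(1-q_i)+eq_iu_i-e^2q_i^2+k_id_i+\kappa d_i^2.\end{aligned}\tag{6}$$
Divide by $u_i$ and sum. Using (5), $\sum_iq_id_i/u_i=N-F$ and $\sum_id_i/u_i=2N-F$, we obtain
$$D+\kappa\sum_i\frac{d_i^2}{u_i}=-\kappa F+\kappa^2F^2(\tau-1)-(2N-F)+(1-\kappa)s(N-F).$$
As $s=1+\kappa F$, this rearranges to (3).

For the remaining bounds, put $h_i=sq_i+d_i\ge0$. Then
$$\sum_ih_i=s+F=1+(1+\kappa)F,\qquad(1+\kappa)sq_i=a_i+\kappa h_i.$$
The first identity gives $F\ge-s$. Whenever $a_i<1$,
$$h_i\le\frac{p_i(1-p_i)}{1-a_i}\le p_i+\frac{a_i^2}{4(1-a_i)}.$$
Let $a_\ell$ be a largest entry of $a$.

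Suppose $\kappa\le1$. If $a_\ell\le3/4$, then $h_i\le p_i+a_i$ for all $i$, so $F\le1$. Otherwise $\sum_{i\ne\ell}a_i<1/4$ and $\sum_{i\ne\ell}h_i\le4/3$. Since $\sum_{i\ne\ell}q_i>1/2$, we get
$$(1+\kappa)s\le\tfrac12+\tfrac83\kappa\le(1+\kappa)^2.$$
So again $F\le1$.

Suppose all $q_i\le1/3$. For $i\ne\ell$ we have $a_i\le1/2$, and hence $h_i\le p_i+a_i/4$. Summing over these $i$ gives $\frac23(1+\kappa)s\le1+\frac54\kappa$. So $s\le15/8$. ∎

### C.3 Proof of Lemma 6

Assume $\Gamma>0$, and let $\Phi$ be the sum in the statement. Write
$$v=u_1,\qquad u=u_2,\qquad U=u+v,\qquad A=\tau-W_1,\qquad\Lambda=\kappa^2\tau.$$
Then $v\le u$ and $\sum_{i\ge3}q_i=U/2$. Since $\kappa\le1\le\tau$, equation (5) gives
$$\Gamma\le\tau-1\le\frac{1-v}{2v}.\tag{7}$$

We need two elementary bounds. For $0\le q\le y\le1/2$,
$$(1-2q)(y+q)^2\le\tfrac{16}{27}\,y.\tag{8}$$
If also $y\le1/4$, then
$$(1-2q)(y+q)^2\le4y^2(1-2y).\tag{9}$$
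For $y\le1/4$, the left side increases in $q\in[0,y]$. This proves (9), which implies (8) in that range. For $y\ge1/4$, the AM–GM inequality bounds the left side by $(1+2y)^3/27$, and $(1+2y)^3\le16y$ on $[1/4,1/2]$ by convexity.

**Case 1: $v\ge1/3$.** Here $\Gamma\le1$ by (7), and $\Phi\le16/27$ by (8).

**Case 2: $v<1/3$ and $\Lambda\le3$.** Here $1\in I$, and (8) gives
$$\Phi\le v(y_1+q_1)^2+\tfrac{16}{27}(1-y_1).$$
The right side is convex in $y_1\in[q_1,1/2]$. Its endpoint values are $\frac8{27}+v(1-v)$ plus, respectively, $v\big(\frac8{27}-v(1-v)\big)$ and $v^3/4$. The first extra term is at most $v(\frac8{27}-\frac23v)\le\frac8{243}$, so both are below $1/27$. Hence $\Phi\le\frac13+v(1-v)$.

If $t>1/2$, then $\Lambda=4W_1(1-t)$ and $4W_1v\le1$. So $\Lambda v\le1-t\le\kappa^2/2$, and
$$\Gamma\Phi\le\Big(1-\frac\kappa\Lambda\Big)\Big(\frac\Lambda3+\frac{\kappa^2}2\Big)\le\Big(1-\frac\kappa3\Big)\Big(1+\frac{\kappa^2}2\Big)=1-\frac{\kappa(1-\kappa)(2-\kappa)}6\le1.$$

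If $t\le1/2$, then $\Gamma=\Lambda-1\le2$. Together with (7), this gives
$$\Gamma v(1-v)\le\min\{2v(1-v),\ (1-v)^2/2\}\le\tfrac8{25}.$$
So $\Gamma\Phi\le\frac23+\frac8{25}<1$.

**Case 3: $v<1/3$ and $\Lambda>3$.**

*Bounding $\Gamma$.* We have $A\ge W_2+U/2$, and $W_i/q_i\le(1+u)/(2u)$ for $i\ge2$. Hence
$$W_1=\frac{1-v^2}{4v},\qquad\frac1{4u}\le A\le\frac{(1+u)(1+v)}{4u}.\tag{10}$$
We claim that $\Lambda\le1+1/U$ and $\kappa\ge4uv/U^2$.

If $t>1/2$, then
$$\frac1\Lambda=\frac1{4W_1}+\frac1{4A}\ge\frac v{1+v}+\frac u{(1+u)(1+v)}=\frac{U+uv}{1+U+uv}\ge\frac U{1+U}.$$
Also $1<W_1/A\le u/v$, so $\kappa\ge\kappa^2=4W_1A/(W_1+A)^2\ge4uv/U^2$.

If $t\le1/2$, then $\kappa=1$ and $W_1\le A$. By (10), $u-v\le2uv$, so $U^2\le4uv(1+uv)$. Using (10) again,
$$\Lambda=W_1+A\le\frac{(1+v)U}{4uv}\le\frac{(1+v)(1+uv)}U\le\frac{1+U}U.$$

This proves the claim. It follows that $U<1/2$ and
$$\Gamma\le\frac{1+\rho}U,\qquad\text{where }\rho=\frac{(u-v)^2}U<\frac12.$$

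*Bounding $\Phi$.* Since $U<1/2$, both $1$ and $2$ lie in $I$. The other $y_i$ sum to at most $1-y_1-y_2\le U/2<1/4$. By (9), each of them contributes at most $2U(1-U)y_i$. So
$$\Phi\le\sum_{i=1,2}\big[u_i(y_i+q_i)^2+U(1-U)(1-2y_i)\big].$$
Each bracket is convex in $y_i$. At $y_i=q_i$ it is at most $u_i-u_i(2u_i-U)$. At $y_i=1/2$ it equals $u_i-u_i^2+u_i^3/4$.

The first bracket is thus at most $v+v(u-v)$, and the second is at most $u-u(u-v)+(u^3/4-uv)^+$. Adding them,
$$\Phi\le U-U\rho+(u^3/4-uv)^+.$$
If the last term is positive, then $v<u^2/4<u/8$, and
$$\frac{U\rho^2}{1+\rho}=\frac{(u-v)^4}{U(1+\rho)}\ge\Big(\frac78\Big)^4\cdot\frac89\cdot\frac23\,u^3>\frac{u^3}4.$$
In either case $\Phi\le U-U\rho+U\rho^2/(1+\rho)=U/(1+\rho)$. Hence $\Gamma\Phi\le1$. ∎

### C.4 Proof of Lemma 7

The right side is nonnegative, as in Lemma 5, so assume $\Gamma>0$. The left side is convex in $c$ and the right side is affine. It therefore suffices to check the extreme points of $K$.

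Write $c_i=p_i(1-p_i)$ with $p_i\in[0,1/2]$. Then $c\in K$ if and only if $\sum_ip_i\le1$. If this sum is below one and some $p_i\in(0,1/2)$, then $c$ is not extreme. Three cases remain.

**Case 1: $c=0$.** Here $Y=1$, and the right side is $\tau\ge\Gamma$.

**Case 2: $c_i=1/4$ and all other entries vanish.** Here $Y\le1-q_i=(1+u_i)/2$, and the right side is $\tau(1-T_i)-u_i/4$. So it suffices to prove
$$\Gamma(1+u_i)^2\le4\tau(1-T_i)-u_i.\tag{11}$$
Since $\tau-W_i\ge1-q_i$, we have $T_i/(1-T_i)\le q_i/u_i$. Equivalently, $(1+u_i)(1+T_i)\le2$.

If $T_i\le1/2$, then $(1+u_i)^2\le4/(1+T_i)^2\le4(1-T_i)$. Now (11) follows from $\Gamma\le\tau-1$.

If $T_i>1/2$, then $T_i=t$ and $\Gamma=4\tau t(1-t)-\kappa$. Now (11) follows from $t(1+u_i)^2\le1$ and $\kappa\ge1-t\ge u_i$.

**Case 3: $\sum_ip_i=1$.** Put $\eta=p-q$. Then $\Delta_i=-\eta_i(1-p_i-q_i)$, and the right side equals $\sum_i\eta_i^2/u_i$.

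Adding $\eta_i$ to the $i$th term of $Y$ does not change the sum. That term becomes $\eta_ip_i/(1-q_i)\le0$ if $\eta_i\le0$, and $\eta_i(p_i+q_i)$ otherwise. With $P=\{i:\eta_i>0\}$, we get
$$Y\le\sum_{i\in P}\eta_i(p_i+q_i).$$

Let $H=\{i\notin P:q_i\ge1/4\}$, $I=P\cup H$ and $\sigma=\sum_{i\in H}|\eta_i|$. Then $\sigma\le\sum_{i\in P}\eta_i$. Set $y_i=q_i$ on $H$, and choose $y_i\in[q_i,p_i]$ on $P$ with $\sum_{i\in P}(p_i-y_i)=\sigma$. Then $\sum_Iy_i=\sum_Ip_i\le1$, and
$$\sum_{i\in P}\eta_i(p_i-y_i)\le\frac\sigma2\le\sum_{i\in H}|\eta_i|(y_i+q_i).$$
Hence $Y\le\sum_{i\in I}|\eta_i|(y_i+q_i)$. The Cauchy–Schwarz inequality and Lemma 6 give $\Gamma(Y^+)^2\le\sum_i\eta_i^2/u_i$. ∎

### C.5 Proof of Theorem 3

Every deviation in the IPM is also a deviation in the DPM. By Lemma 4, it suffices to prove $N\le0$ for every $\kappa$-admissible pair, where $\kappa=g(t)$.

**Case 1: $t<1/3$.** The ratio $W_i/q_i$ is largest at $i=1$, so $q_1\le t$. By (5), $\tau-1\le1/\kappa$. Thus $\Gamma\le\kappa^2$, and Cauchy–Schwarz gives
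$$\kappa\sum_i\frac{d_i^2}{u_i}\ge\frac{\kappa(N-F)^2}{\tau-1}\ge\kappa^2(N-F)^2.$$
Substituting these bounds and $D\ge0$ in (3) yields $(1+\kappa)(2-s)N\le-\kappa^2N^2$. Since $s<2$, we get $N\le0$.

Now let $t\ge1/3$. Then $\kappa\le1$, and $s\le1+\kappa$ by Lemma 5. The coefficient of $N$ in (3) is therefore positive, and it remains to prove
$$\Gamma F^2\le D+\kappa\sum_id_i^2/u_i.\tag{12}$$
We may assume $\Gamma>0$. We use $k_i$ and $e$ from (6).

**Case 2: $t\ge1/3$ and $s\le1$.** Put $c_i=b_i-\kappa(d_i^+)^2$ and $\Delta_i=q_i(1-q_i)-c_i$. Note that $sq_i(1-sq_i)\le q_i(1-q_i)$.

- If $d_i\le0$, then $0\le c_i\le(sq_i+d_i)(1-sq_i)$. So $-d_i\le\Delta_i/(1-q_i)$.
- If $d_i>0$, then $c_i=sq_i(1-sq_i)+k_id_i$ with $0<k_i\le1$. So $c_i\ge0$ and $-d_i\le\Delta_i$.

Thus $c\in K$ and $0\le-F\le Y$, with $Y$ as in Lemma 7. That lemma gives
$$\Gamma F^2\le\sum_i\Delta_i/u_i\le D+\kappa\sum_id_i^2/u_i.$$

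**Case 3: $t\ge1/3$ and $s>1$.** Now $0<F\le1$ and $s\le2$, so $\max\{\kappa,u_i\}\le k_i\le1$. Let $p$ witness $b\in K$, and put $\eta=p-q$ and $\nu_i=(-\eta_i)^+$. By (6),
$$k_id_i\le u_i\eta_i-\eta_i^2+e^2q_i^2.$$
Divide by $k_i$. Use $k_i\ge u_i$ when $\eta_i\ge0$, use $k_i\le1$ when $\eta_i<0$, and use $k_i\ge\kappa$ for the last term. This gives
$$d_i\le\eta_i+2q_i\nu_i-\nu_i^2+\kappa F^2q_i^2.$$

Put $G=\sum_i2q_i\nu_i$. Since $\nu_i\le q_i$ and $\sum_iq_i^2\le1/2$, we have $G\le1$ and $\sum_i\nu_i^2\ge G^2/2$. Summing over $i$ gives
$$F-F^2/2\le G-G^2/2.$$
Both $F$ and $G$ lie in $[0,1]$, so $F\le G$. By Cauchy–Schwarz, Lemma 6 with $I=\{1,\dots,n\}$ and $y=q$, and Lemma 5,
$$\Gamma F^2\le\Gamma\Big(\sum_i4u_iq_i^2\Big)\sum_i\frac{\eta_i^2}{u_i}\le D.$$
This proves (12) and the theorem. ∎

### C.6 Proof of Theorem 4

Put $\kappa=\beta/(1-\beta)$, so that $\kappa^2>4t_0(1-t_0)$. For small $\varepsilon>0$, define $q$ by
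$$u_1=(1-t_0)\varepsilon,\qquad u_2=t_0\varepsilon,\qquad q_3=\varepsilon/2,$$
and define the effort budgets by (2). We have $W_1\le1/(4u_1)$ and $W_2+W_3\ge1/(4u_2)$, so $t\le t_0$. Also $t\to t_0$ as $\varepsilon\to0$.

By Theorem 2, it suffices to give the largest designer a profitable deviation from every competitive profile. Put $z_3=1/(1-\beta)$, $a_i=q_iz_i/\sum_kq_kz_k$ and $\psi_i=4a_i(1-a_i)$. Consider the equations
$$z_i=\frac{\psi_i}{(1-\beta)\psi_i+\beta},\qquad i=1,2.\tag{13}$$
They hold at $(\varepsilon,z_1,z_2)=(0,1,1)$. All first derivatives of the right sides vanish there, because $a_1=a_2=1/2$. The implicit function theorem gives a solution with $z_i=1+O(\varepsilon^2)$.

Let contestant $i$ exert $R_Cz_iT_i$ in each rival contest $C$. This exhausts the budget of contestant 3. Contestants 1 and 2 put their remaining effort into one contest of the deviator, which has prize $\beta$ and only these two participants. She chooses biases that give each of them probability $1/2$ at these efforts.

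By (13), the marginal utility of $i\in\{1,2\}$ is $((1-\beta)\psi_i+\beta)/(4T_i)$ in every contest. Contestant 3 has the same positive marginal utility in all rival contests. So this is a contestant equilibrium with positive multipliers, and it is unique.

The deviator receives $\beta+\frac{1-\beta}\tau\sum_iW_i(1-z_i)$. For $i=1,2$, we have $1-2a_i=u_i+\kappa\varepsilon/2+O(\varepsilon^2)$. Hence
$$1-z_i=\beta(u_i+\kappa\varepsilon/2)^2+O(\varepsilon^3),\qquad W_i=\frac1{4u_i}+O(\varepsilon).$$
Also $W_3(1-z_3)=-\kappa\varepsilon/2+O(\varepsilon^2)$, and $\kappa=\beta(1+\kappa)$. Therefore
$$\sum_iW_i(1-z_i)=\frac{\beta\varepsilon}4\Big(\frac{\kappa^2}{4t_0(1-t_0)}-1\Big)+O(\varepsilon^2),$$
which is positive for small $\varepsilon$. ∎

### C.7 Proof of Theorem 5

Let the deviator have budget $B$, and apply Lemma 4 with $\kappa=(1-B)^{-r}-1\le\kappa_0$. By Lemma 5, $2-(1-\kappa)s\ge1$. Also $F^2\le s$, because $-s\le F\le1$ and $F$ has the sign of $s-1$. So (3) gives $N\le\kappa^2\tau s$.

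Her gain is thus at most $(1-B)\kappa^3/r$. Concavity gives $\kappa\le rB/(1-B)$, so the gain is at most $B\kappa_0^2$. ∎
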